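\documentclass[preprint,11pt]{elsarticle}

\usepackage{amsfonts,amsthm,amsmath}
\usepackage{mathrsfs}

\newcommand{\sh}{\mathscr{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\nats}{{\mathbb N}}
\newcommand{\pref}{{\rm pref}}

\newtheorem{ques}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{frontmatter}

\title{Shuffles of Sturmian Words: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Charlier, Kamae,
Puzynina and Zamboni on shuffles of Sturmian words. We prove it in the
following equivalent form: If $S\le M\le L$ are lexicographically ordered
Sturmian words with a common slope, then $M$ is a shuffle of $S$ and $L$ if
and only if their intercepts satisfy $\rho(M)\neq\rho(S)+\rho(L)$ modulo $1$.
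In particular, the self-shuffling Sturmian words are those of non-zero
intercept. The original proof uses an algorithm with ten cases in one
direction and a theorem on infinite Lyndon words in the other. Ours uses one
conserved quantity and one elementary lemma on the lexicographic order. Although
the theorem on Lyndon words is no longer needed, we give a short proof of it as well.
\end{abstract}

\end{frontmatter}

\section{Introduction}

For a finite alphabet $\A$, we write $\A^*$ for the finite words and
$\A^\nats$ for the infinite words $x=x_0x_1x_2\cdots$ over $\A$. A word $z$ is
a {\it shuffle} of two finite or infinite words $x$ and $y$, written
$z\in\sh(x,y)$, if
\[
z=\prod_{i\ge0}U_iV_i,\qquad x=\prod_{i\ge0}U_i,\qquad y=\prod_{i\ge0}V_i
\]
for some $U_i,V_i\in\A^*$. Note that every letter of $x$ and every letter of
$y$ has to be used. Charlier, Kamae, Puzynina and Zamboni \cite{icalp,CKPZ}
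call an infinite word $x$ {\it self-shuffling} if $x\in\sh(x,x)$. They showed
that the Thue-Morse word has this property and that infinite Lyndon words do
not. Later M\"uller, Puzynina and Rao \cite{MPR} found square-free
self-shuffling words, as well as a subshift containing no self-shuffling word.

We are concerned with Sturmian words, the codings of irrational rotations
studied by Morse and Hedlund \cite{MH}. Each such word $x$ has a slope $\alpha$,
which is the angle of the rotation, and an intercept
$\rho(x)\in\mathbb{R}/\mathbb{Z}$, which is the starting point.

\begin{ques}
Given Sturmian words $S\le M\le L$ with a common slope, listed in lexicographic
order, when is $M$ a shuffle of $S$ and $L$?
\end{ques}

\noindent The complete answer is Theorem~5.1 of \cite{CKPZ}, restated below as
Theorem~\ref{main}. Its case $S=M=L$ characterizes the self-shuffling Sturmian
words, and is applied in \cite{CKPZ} to reprove a theorem of Yasutomi \cite{Ya}
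on Sturmian words fixed by a substitution.

The original proof is the only one we know of. It constructs the shuffle by an
algorithm with ten states and sixteen transitions. The states are configurations of
three points on a circle, with three auxiliary predicates to control the
boundary points, and the verification is written out for four of the ten. The
converse is deduced from a criterion on Abelian borders and from a theorem on
shuffles of Lyndon words, which itself takes four lemmas and a long case analysis.

Our proof rests on two observations. First, one can always produce the next one or
two letters of $M$ in such a way that the rest of $M$ still lies between the
rests of the other two words. This holds for every ordered triple, so no
side conditions have to be carried along. Second, if intercepts are lifted to
numbers $r(x)\in[0,1]$, then shuffling conserves the quantity
\[
\delta=r(S)+r(L)-r(M).
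\]
Repeating the first observation yields a shuffle unless one of $S$ and $L$ is
eventually ignored, and this forces $\delta\in\{0,1\}$. Conversely, if
$\delta\in\{0,1\}$, then any shuffle would prevent an orbit of the rotation from
being dense. The only results we quote are the description of Sturmian words by
slope and intercept, and the density of the orbits of an irrational rotation.

Two of our ingredients have their origin in \cite{CKPZ}. The plan of tracking three
tails $s,m,\ell$, and sometimes exchanging $s$ and $\ell$, is that of the
original proof, whose Cases 4 and 5 play the part of our move (c). For $S=M=L$,
the conservation of $\delta$ is the identity underlying the stepping stone
model of \cite[\S6]{CKPZ}, where it is combined with continued fractions to
exclude intercept $0$. What we add is the unconditional one-step lemma, and the use
of $\delta$ to settle all the exceptional triples in both directions.

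In \S2 we set up the lifted intercept and the invariant $\delta$. The theorem is
proved in \S3. In \S4, which is independent of \S3, we reprove the theorem of
\cite{CKPZ} on Lyndon words. Two questions close the paper.

\section{General properties}

We write $\le$ for the lexicographic order, $T$ for the shift,
$\pref_n(x)$ for the prefix of $x$ of length $n$, and $|u|_1$ for the number
of $1$'s in $u$. Fix an irrational $\alpha\in(0,1)$. The set
$X_\alpha\subseteq\{0,1\}^\nats$ of Sturmian words of slope $\alpha$ consists of
the words given by either of the formulas
\begin{align*}
x_n&=\lfloor (n+1)\alpha+r\rfloor-\lfloor n\alpha+r\rfloor\quad(n\ge0),
&&\text{where } 0\le r<1,\\
x_n&=\lceil (n+1)\alpha+r\rceil-\lceil n\alpha+r\rceil\quad(n\ge0),
&&\text{where } 0< r\le1,
\end{align*}
and the intercept $\rho(x)$ is $r$ modulo $1$ (see \cite{MH} or
\cite[Theorem~2.1.13]{Lo}). The value $r=\alpha$ gives the {\it characteristic
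word} $C$, while $r=0$ and $r=1$ give $0C$ and $1C$.

By telescoping, $r_n=r+n\alpha-|\pref_n(x)|_1$ lies in $[0,1)$ in the first
case and in $(0,1]$ in the second. As $\alpha$ is irrational, these numbers are
dense in $[0,1]$. Hence no other translate of the sequence $(r_n)$ stays in
$[0,1]$, so $x$ determines $r$, which we denote by $r(x)$. The tail $T^nx$ is given by
the same formula as $x$, with $r_n$ in place of $r$. Thus $T^nx\in X_\alpha$,
\begin{equation}\label{shift}
r(T^nx)=r(x)+n\alpha-|\pref_n(x)|_1,
\end{equation}
and the numbers $r(T^nx)$ are dense in $[0,1]$. We also have a symmetry:
Exchanging the letters $0$ and $1$ maps $X_\alpha$ onto $X_{1-\alpha}$, reverses
the lexicographic order, and replaces $r$ by $1-r$.

The next lemma is classical. Its second part is a lexicographic form of the
balance property (see \cite{AG} for the history of such inequalities).

\begin{lemma}\label{order}
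Let $x,y\in X_\alpha$.
\begin{enumerate}
\item If $x\le y$, then $r(x)\le r(y)$.
\item If $0x$ and $1y$ belong to $X_\alpha$, then $y\le x$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts there is nothing to prove unless $x<y$, say $x=u0x'$ and
$y=u1y'$. Then \eqref{shift} gives $r(y)-r(x)=1+r(y')-r(x')\ge0$, which is the
first part. If $0x,1y\in X_\alpha$, it also gives
\[
\big(r(x')-r(0x)\big)+\big(r(1y)-r(y')\big)=2.
\]
Each of the two terms is at most $1$, so both equal $1$. This is impossible,
since they are congruent to $(|u|+2)\alpha$ modulo $1$.
\end{proof}

For $s,m,\ell\in X_\alpha$ put
\[
\delta(s,m,\ell)=r(s)+r(\ell)-r(m),
\]
which is symmetric in $s$ and $\ell$.

\begin{lemma}\label{invariant}
If $\pref_{i+j}(m)$ is a shuffle of $\pref_i(s)$ and $\pref_j(\ell)$, then
\[
\delta(T^is,T^{i+j}m,T^j\ell)=\delta(s,m,\ell).
\]
\end{lemma}

\begin{proof}
Apply \eqref{shift} to the three words, and note that
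$|\pref_{i+j}(m)|_1=|\pref_i(s)|_1+|\pref_j(\ell)|_1$.
\end{proof}

\section{A characterization of shuffles of Sturmian words}

The equivalence of (i) and (ii) below is \cite[Theorem~5.1]{CKPZ}.

\begin{theorem}[Charlier, Kamae, Puzynina, Zamboni]\label{main}
For $S,M,L\in X_\alpha$ with $S\le M\le L$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $M\in\sh(S,L)$;
\item[\rm(ii)] $\rho(M)=\rho(S)$ implies $\rho(L)\ne0$, and $\rho(M)=\rho(L)$
implies $\rho(S)\ne0$;
\item[\rm(iii)] $\rho(M)\ne\rho(S)+\rho(L)$ in $\mathbb{R}/\mathbb{Z}$.
\end{itemize}
\end{theorem}

When the three words coincide, this reads:

\begin{corollary}
The only words in $X_\alpha$ which are not self-shuffling are $0C$ and $1C$, the
two words of intercept $0$.
\end{corollary}

The shuffle will be built by iterating the following lemma.

\begin{lemma}\label{step}
Let $s,m,\ell\in X_\alpha$ with $s\le m\le\ell$. Then at least one of the
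following holds:
\begin{itemize}
\item[\rm(a)] $m_0=s_0$ and $Ts\le Tm\le\ell$;
\item[\rm(b)] $m_0=\ell_0$ and $s\le Tm\le T\ell$;
\item[\rm(c)] $m_0m_1\in\{s_0\ell_0,\ell_0s_0\}$ and $T\ell\le T^2m\le Ts$.
\end{itemize}
\end{lemma}

\begin{proof}
Exchanging $0$ and $1$ interchanges (a) and (b) and preserves (c), so we may
assume that $m_0=0$. Then $s_0=0$ and $Ts\le Tm$. If $Tm\le\ell$ we have (a), so
suppose that $\ell<Tm$. If $\ell_0=0$, then $s\le\ell<Tm\le T\ell$ and we have
(b). If $\ell_0=1$, then $\ell<Tm$ gives $m_1=1$ and $T\ell<T^2m$. Moreover
$T^2m\le Ts$ by Lemma~\ref{order}(2), because $s$ begins with $0$ and $Tm$ begins
with $1$. So we have (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\delta=\delta(S,M,L)$. Lemma~\ref{order}(1) gives
$0\le r(S)\le r(M)\le r(L)\le1$. Hence $0\le\delta\le1$, and
\begin{align*}
\delta=0&\iff r(S)=0\text{ and }r(M)=r(L),\\
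\delta=1&\iff r(L)=1\text{ and }r(M)=r(S).
\end{align*}
In both of these cases (ii) fails. Conversely, if (ii) fails, then $\delta$ is an
integer. So (ii) and (iii) each say that $0<\delta<1$, and we must show that
this is necessary and sufficient for (i).

\medskip
\noindent{\bf Necessity:}
Suppose that $M\in\sh(S,L)$ and $\delta\in\{0,1\}$. Exchanging $0$ and $1$
replaces $\delta$ by $1-\delta$, so we may assume that $\delta=0$, whence
$r(M)=r(L)$. By \eqref{shift}, the numbers $t_n=r(T^nM)$ and $r(T^nL)$ in $[0,1]$
are congruent modulo $1$, and they are integers for at most one $n$. Thus there
is an $N$ such that
\[
r(T^nL)=t_n>0\qquad\text{for all }n\ge N.
\]
Let the first $n$ letters of the shuffle consist of $i_n$ letters of $S$ and
$j_n$ letters of $L$. Both $i_n$ and $j_n$ tend to infinity, so there is an
$N'\ge N$ such that $N\le j_n<n$ for all $n>N'$. For these $n$,
Lemma~\ref{invariant} gives
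\[
t_n=r(T^{i_n}S)+r(T^{j_n}L)\ge t_{j_n}.
\]
By induction, $t_n\ge\min\{t_N,\ldots,t_{N'}\}>0$ for all $n\ge N$. This
contradicts the density of the $t_n$ in $[0,1]$.

\medskip
\noindent{\bf Sufficiency:}
Suppose that $0<\delta<1$. Starting from $(S,M,L)$, we repeatedly use
Lemma~\ref{step} to move from the current ordered triple $(s,m,\ell)$ to a new
ordered triple
\[
\text{(a) }(Ts,Tm,\ell),\qquad\text{(b) }(s,Tm,T\ell),\qquad
\text{or}\qquad\text{(c) }(T\ell,T^2m,Ts).
\]
At every stage the middle word is the part of $M$ still to be produced, and the
outer words are the unused parts of $S$ and $L$, in an order which changes only
at moves (c). Each move produces the next one or two letters of $M$ from the
next unused letters of $S$ and $L$, and preserves $\delta$ by
Lemma~\ref{invariant}.

This proves that $M\in\sh(S,L)$, provided that both $S$ and $L$ are used
infinitely often. Since move (c) uses both, the only alternative is that from
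some triple $(s,m,\ell)$ onwards all moves are of type (a), or all are of type
(b). In the first case $m=s$ and $T^nm\le\ell$ for all $n$. Then $r(\ell)=1$ by
Lemma~\ref{order}(1) and density, so $\delta=1$. In the second case $m=\ell$ and
$s\le T^nm$ for all $n$, so likewise $r(s)=0$ and $\delta=0$. Both cases are
excluded by our assumption.
\end{proof}

\noindent{\bf Fibonacci word:}
To illustrate the construction, take $S=M=L=F=0100101001001010\cdots$ and write
$(i,n,j)$ for $(T^iF,T^nF,T^jF)$. The first moves are
\[
(0,0,0)\xrightarrow{\rm b}(0,1,1)\xrightarrow{\rm c}(2,3,1)
\xrightarrow{\rm c}(2,5,3)\xrightarrow{\rm b}(2,6,4)\xrightarrow{\rm c}(5,8,3).
\]
They express $01001010$ as a shuffle of the prefixes $01001$ and $010$ of $F$.

\section{Shuffling with a Lyndon word gives a smaller word}

Let $\A$ now be any finite ordered alphabet. A word $y\in\A^\nats$ is {\it Lyndon} if
$y<T^ny$ for all $n\ge1$. Fix such a word and put
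\[
Z=\{z\in\A^\nats\colon y\le T^nz\text{ for all }n\ge0\}.
\]
This set is closed, is mapped into itself by $T$, and contains $y$, so it contains the shift
orbit closure of $y$. The following statement therefore includes
\cite[Theorem~4.2]{CKPZ}, on which the original proof of necessity was based.

\begin{theorem}\label{lyndon}
If $z\in Z$ and $w\in\sh(y,z)$, then $w<z$. In particular, $y\notin\sh(y,y)$.
\end{theorem}

We first prove a weak inequality. It is in the spirit of the classical fact that
the largest shuffle of a family of finite Lyndon words is their non-increasing
concatenation \cite{Ra,MR}, which we do not use.

\begin{lemma}\label{weak}
Let $z\in Z$, and let $u$ be a shuffle of a prefix of $y$ and a prefix of $z$.
Then $u\le\pref_n(z)$, where $n=|u|$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $z\in Z$ at once; the case $n=0$ is trivial. If
the first letter of $u$ comes from $z$, delete it and apply the induction
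hypothesis to $Tz$. When $z=y$ we may always assume that we are in this case.
So the lemma holds for $z=y$ and all lengths up to and including $n$.

Now suppose that the first letter of $u$ comes from $y$. Let $k$ be the largest
integer less than $n$ with $\pref_k(y)=\pref_k(z)$. At most $k$ of the first
$k+1$ letters of $u$ come from $z$, so $\pref_{k+1}(u)$ is a shuffle of two
prefixes of $y$. Hence
\begin{equation}\label{chain}
\pref_{k+1}(u)\le\pref_{k+1}(y)\le\pref_{k+1}(z).
\end{equation}
Either $k+1=n$ or the second inequality is strict, and in both cases
$u\le\pref_n(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lyndon}]
Delete from $w$ and from $z$ the letters which $z$ supplies before $y$ is first
used. This reduces us to the case where the first letter of $w$ comes from $y$.
If now $z=y$, interchange the two copies and do the same once more, which
replaces $z$ by a proper tail of $y$. So we may also assume that $y<z$. Let $k$
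be the length of the longest common prefix of $y$ and $z$. Then \eqref{chain}
holds for $u=\pref_{k+1}(w)$, and its second inequality is strict. Thus $w<z$.
\end{proof}

\section{Open questions}

The invariant $\delta$ is defined for every triple in $X_\alpha$, but the condition
$0<\delta<1$ is not sufficient in general: It can hold when $S$ and $L$ begin
with $0$ and $M$ begins with $1$.

\begin{question}
For which $S,M,L\in X_\alpha$, with $M$ not lying between $S$ and $L$, do we have
$M\in\sh(S,L)$?
\end{question}

Episturmian words on larger alphabets satisfy lexicographic inequalities
related to Lemma~\ref{order}(2); see \cite{AG}.

\begin{question}
Is there a version of Lemma~\ref{step} which determines the self-shuffling
episturmian words?
\end{question}

\end{document}
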